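\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\bo}{\bar\omega}
\newcommand{\w}{\mathbf w}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Ballistic spreading of vorticity layers near Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Add to the Couette flow in the plane an arbitrarily weak smooth layer of vorticity with the same sign as the shear. For the Euler equations, we prove that every smooth compactly supported perturbation which lowers the circulation of the layer makes it spread ballistically: the vertical extent of the vorticity is at least $ct$ along a sequence of times $t\to\infty$. This is the rate predicted for a self-similar inverse cascade. For the Navier--Stokes equations with any positive viscosity, we prove that every such perturbation with nonzero circulation, of either sign, has energy growing at least linearly in a time-averaged sense. Thus the instability of vorticity defects, which is transient for viscous flow on the cylinder, never saturates in the plane. The inviscid proof needs no description of the strongly nonlinear region. We show that this region acts on long waves through a nonnegative pressure, and that a layer spreading sublinearly would force this pressure to be negative.
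\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stability problems for Couette flow}
Write a two-dimensional incompressible velocity field as $(y+u,v)$ and put $\om=\pa_yu-\pa_xv$. With this sign convention, positive $\om$ rotates in the same sense as the Couette flow $(y,0)$. The Euler ($\nu=0$) and Navier--Stokes ($\nu>0$) equations read
\begin{equation}\label{eq:NS}
\pa_t\om+(y+u)\pa_x\om+v\pa_y\om=\nu\Delta\om,\qquad \pa_xu+\pa_yv=0.
\end{equation}
Every integrable solution $\bo(t,y)$ of $\pa_t\bo=\nu\pa_y^2\bo$ gives a parallel solution of \eqref{eq:NS}, which we call a \emph{layer}. Its velocity and its strength are
\[
\bar u(t,y)=\frac12\int_\R\sgn(y-y')\bo(t,y')\,dy',\qquad m=\int_\R\bo\,dy.
\]

Couette flow is linearly stable at every Reynolds number, but a weak layer can destabilize it \cite{Gill}. Li, Masmoudi and Zhao \cite{LMZ} used a Gaussian layer with $m>0$ to prove that the threshold $\nu^{1/2}$ is optimal in $H^1_xL^2_y(\mathbb T\times\R)$. They follow a chosen perturbation through a logarithmic number of growth times. They leave open what comes next, and mention decay, cat's eyes and transition to turbulence as possibilities. Whatever happens on $\mathbb T\times\R$, viscosity eventually restores the Couette flow.

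Here we drop the periodicity and study the whole future of the flow. We consider \eqref{eq:NS} on $\R^2$ with
\begin{equation}\label{eq:data}
\om|_{t=0}=\bo_{in}(y)+f(x,y),\qquad f\in C_c^\infty(\R^2),\qquad \Gamma=\int_{\R^2}f\,dxdy.
\end{equation}
The perturbation velocity $\w=(u-\bar u,v)$ is required to vanish at infinity. The solution is smooth and global, see Appendix \ref{app}.

\subsection{Ballistic spreading of the inviscid flow}
Our main result is the following.

\begin{theorem}\label{thm:E}
Let $\nu=0$, and let $\bo_{in}\in C_c^\infty(\R)$ be nonnegative and not identically zero. For every $f\in C_c^\infty(\R^2)$ with $\Gamma<0$, the solution of \eqref{eq:NS}--\eqref{eq:data} satisfies
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\ \frac1t\,\sup\big\{|y|:\ (x,y)\in\supp\om(t)\big\}>0.
\end{equation}
In particular, $\limsup_{t\to\infty}\|v(t)\|_{L^\infty}>0$.
\end{theorem}

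\begin{remark}
No condition is placed on the size or the shape of $f$, and $\Gamma<0$ is an open condition. The initial velocity may be arbitrarily close to $(y,0)$ in every $C^k_b(\R^2)$. For the equation linearized at Couette flow, the supremum in \eqref{eq:main} is constant in time.
\end{remark}

\begin{remark}
Heuristically, a wave of length $\lambda$ on a thin layer grows in a time of order $\sqrt{\lambda/m}$ and rolls up into vortices of height $\sqrt{m\lambda}$. If this process repeats at larger and larger scales, the disturbance at time $t$ has length $mt^2$ and height $mt$. The exponent in \eqref{eq:main} is the one of this inverse cascade.
\end{remark}

\subsection{Permanent instability of the viscous flow}
If $\Gamma\ne0$, then $\w(0)$ decays only like $|(x,y)|^{-1}$. We therefore measure the disturbance by the finite quantity
\[
E(t)=\|\w(t)-\w(0)\|_{L^2(\R^2)}^2.
\]

\begin{theorem}\label{thm:NS}
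Let $\nu>0$, and let $\bo_{in}$ be a Schwartz function with $m>0$. There is $c=c(\nu,\bo_{in})>0$ such that, for every $f\in C_c^\infty(\R^2)$,
\[
\liminf_{T\to\infty}\ \frac1{T^2}\int_0^\infty e^{-t/T}E(t)\,dt\ \ge\ c\min(|\Gamma|,\Gamma^2).
\]
In particular, $\limsup_{t\to\infty}E(t)/t>0$ whenever $\Gamma\ne0$.
\end{theorem}

\begin{remark}
The theorem covers the Gaussian layers of \cite{LMZ}, with no relation between their amplitude, their width and $\nu$. So in the plane there is no positive threshold below which a layer is harmless. For the equation linearized at Couette flow, Kelvin's explicit formula gives $E(t)=O(\log t)$.
\end{remark}

\subsection{New ideas and limits of the method}
The standard passage from linear to nonlinear instability \cite{GuoStrauss,Grenier} selects the initial data and stops when the nonlinearity becomes important. Theorem \ref{thm:E} concerns all later times. The difficulty is that small-scale motion, about which nothing is known, might cancel the growth of the long waves forever.

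We exclude this cancellation by combining two facts. First, the small scales force the long waves through a pressure whose singular part is nonnegative. Second, if the layer spreads sublinearly, then it remains laminar at distances of order $t^2$. At that scale the excess pressure is concentrated at one point, and its sign decides the matter.

We state what is not proved. The bound \eqref{eq:main} holds along a sequence of times, its constant may depend on the data, and we give no matching upper bound. We do not prove ballistic spreading for $\Gamma\ge0$ or for $\nu>0$, so Theorem \ref{thm:NS} is weaker than a viscous version of Theorem \ref{thm:E}. Both proofs use arbitrarily long waves and say nothing about $\mathbb T\times\R$.

\subsection{Historical comments}
In periodic geometry, nonlinear inviscid damping holds for small Gevrey perturbations of Couette flow \cite{BM}. It fails at low Sobolev regularity \cite{LinZeng}, and there is long-time instability in weak Gevrey classes \cite{DM}. For viscous flow in the plane, small perturbations which decay in $x$ are stable \cite{AB,LLZ}. Layers are outside these classes. Non-laminar steady states of three-dimensional Couette flow were obtained recently, with computer assistance, in \cite{BGIY}.

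The closest inviscid work is that of Guo and Luo \cite{GuoLuo} on perturbations of one sign and finite mass in the plane. In our sign convention, they show that for $\om\ge0$ the velocity does not damp, while $\int y^2\om$ stays bounded. For small $\om\le0$ they prove damping and a logarithmic lower bound on $\int y^2|\om|$. Thus the absence of damping in the plane was known, and the new point in Theorem \ref{thm:E} is the spreading. Like them, we use a symmetrized identity for $\int y\Phi(x)\om$. Upper bounds on the spreading of vorticity, in other settings, are found in \cite{Marchioro,ISG,CD}.

The instability of unbounded shear layers to long waves is classical \cite{DH}. The analogy between thin layers in Couette flow and the Vlasov equation is due to Balmforth, del-Castillo-Negrete and Young \cite{BCY}. The idea that small eddies force long waves is old in turbulence theory \cite{BP}, and the sign of a pressure term was exploited through test functions by Sideris \cite{Sideris}. Section \ref{sec:far} is a Cauchy--Kovalevskaya argument in the spirit of \cite{Nishida} and of the theory of analytic vortex sheets and layers \cite{SSBF,CLS}. Unlike the flows in that theory, ours is analytic only locally and is coupled to an uncontrolled region.

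\medskip
\noindent\textbf{Notations.} We write $\langle s\rangle=(1+s^2)^{1/2}$, and $|D|$ is the Fourier multiplier $|k|$ in the horizontal variable. The maps $\om\mapsto\om(t,cx,cy)$, with $\nu$ replaced by $\nu/c^2$, and $\om\mapsto\om(t,x+ct,y+c)$ preserve \eqref{eq:NS}. We therefore assume throughout that
\begin{equation}\label{eq:norm}
m=2,\qquad \int_\R y\,\bo_{in}\,dy=0.
\end{equation}
In Sections \ref{sec:far} and \ref{sec:limit}, constants $C$ may depend on $\bo_{in}$ and $f$.

\section{Main ideas and sketch of the proof}

This section is heuristic. Let $\pa_x\xi=\int\om\,dy-2$ be the excess circulation per unit length. At wavelengths much larger than the height of the layer, the first two moments of \eqref{eq:NS} in $y$ give
\begin{equation}\label{eq:model}
\pa_t^2\xi=|D|\xi+\pa_xq+\cdots,\qquad \xi|_{t=0}\approx\frac\Gamma2\sgn x.
\end{equation}
The pressure $q$ is comparable to $\int y^2\om\,dy$. The mode $k$ grows like $e^{t\sqrt{|k|}}$, so a solution of polynomial growth must satisfy a cancellation condition for each $k$. If $q$ equals a constant plus $\mu(t)\delta_0(x)$, this condition is
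\[
\Gamma\,|k|^{-3/2}=\int_0^\infty e^{-t\sqrt{|k|}}\mu(t)\,dt.
\]
It cannot hold with $\Gamma<0$ and $\mu\ge0$.

To make this rigorous, we assume that the height of the layer is $o(t)$. In Section \ref{sec:far} we deduce that, for every $\kappa>0$, the level curves of $\om$ in the region $|x|\gtrsim\kappa t^2$ are nearly flat analytic graphs. Analyticity is needed because the layer is unstable at a wide range of shorter wavelengths. In Section \ref{sec:limit} we rescale $t$ by $t_n$ and $x$ by $t_n^2$, and obtain the cancellation condition in the limit.

For the viscous problem, in Section \ref{sec:visc}, we test the equation against a decaying approximate solution of the adjoint linearized equation. This bounds $|\Gamma|$ by a weighted integral of the energy.

\section{The far field: persistence of the laminar layer}\label{sec:far}

In this section and the next, the hypotheses of Theorem \ref{thm:E} are in force. We write $\bo=\bo_{in}$ and fix $B\ge1$ with $\supp\bo\subset(-B,B)$. Put
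\[
h(t)=1+\sup\{|y|:\ (x,y)\in\supp\om(s),\ 0\le s\le t\}.
\]
We assume that \eqref{eq:main} fails, that is,
\begin{equation}\label{eq:H}
h(t)=o(t)\qquad\text{as }t\to\infty.
\end{equation}

\subsection{Consequences of confinement}
The Biot--Savart law takes the form
\begin{equation}\label{eq:BS}
u\mp iv=\pm\frac i{2\pi}\lim_{R\to\infty}\int_{|x'|<R}\frac{\om(t,x',y')\,dx'dy'}{(x\pm iy)-(x'\pm iy')}.
\end{equation}
Define
\[
\xi(t,x)=\frac12\int_{\R^2}\sgn(x-x')f\,dx'dy'-\int_0^t\!\!\int_\R(y+u)\om(s,x,y)\,dyds,
\]
so that $\pa_x\xi=\int\om\,dy-2$.

By \eqref{eq:BS}, $|u|\le\|\om\|_{L^\infty}h$. Hence particles carrying vorticity have horizontal speed at most $Ch$. The time integral in the definition of $\xi$ is the net circulation that has crossed the vertical line at $x$. Therefore, for $t\le T$ and every interval $I$,
\begin{equation}\label{eq:mass}
\int_{I\times\R}|\om(t)|\le C\big(|I|+1+Th(T)\big),\qquad \|\xi(t)\|_{L^\infty}\le C\big(1+Th(T)\big).
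\end{equation}

\begin{proposition}\label{prop:far}
Fix $\kappa>0$ and put $\ell=\kappa T^2$. For $T$ large and every $|x_0|\ge3\ell$, there is a function $Y(t,x,b)$, defined for $0\le t\le T$, $|b|\le B$ and complex $x$ with $|x-x_0|<\ell/5$, with the following properties. It is holomorphic in $x$ and real for real $x$. For real $x$,
\begin{equation}\label{eq:graph}
\om(t,x,Y(t,x,b))=\bo(b),\qquad \om(t,x,y)=0\ \text{ if }y\notin Y(t,x,[-B,B]).
\end{equation}
Uniformly in all variables and in $x_0$, as $T\to\infty$,
\begin{equation}\label{eq:flat}
|Y|=o(T),\qquad |Y_x|+|Y_b-1|=o(1).
\end{equation}
\end{proposition}

For the rest of this section we translate $x_0$ to the origin and take $T$ large. Set
\[
V=\kappa T,\qquad a(t)=2\ell-Vt,\qquad \Lambda=T^{3/2}+Th(T)=o(T^2),
\]
\[
d(t,x)=a(t)-|\re x|-4|\im x|,\qquad D_t=\{x\in\mathbb C:\ d(t,x)>0\}.
\]
The convex set $D_t$ contains the disc $|x|<\ell/5$. We call $\{|x|<a(t)\}\times\R$ the \emph{window}. Initially it does not meet $\supp f$.

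\subsection{The velocity on complex graphs}
Fix a small $\delta_0>0$, depending only on $\|\om\|_{L^\infty}$. A Lipschitz function $Y$ on $D_t\times[-B,B]$ is \emph{admissible} if it is holomorphic in $x$, real for real $x$, and
\[
|Y|\le\delta_0V,\qquad M:=\sup\big(|Y_x|+|Y_b-1|\big)\le\delta_0.
\]
Given such a $Y$, let $\tilde\om$ be defined by \eqref{eq:graph} inside the window, and be equal to the true vorticity $\om(t)$ outside. We extend the velocity of $\tilde\om$ on the graphs to complex $x$.

Fix a sign $\pm$, and write $Z=x\pm iY$ and $\zeta=Z(x,b)$. Let $\mathcal C_x$ be the broken line from $-a$ to $x$ to $a$, where $a=a(t)$. Define
\[
I=\int_{-B}^B\bo(b')\int_{\mathcal C_x}\frac{Y_b(x',b')\,dx'}{\zeta-Z(x',b')}\,db'.
\]
Let $I^{near}$ and $I^{far}$ be the integrals of $\om(t,x',y')/(\zeta-(x'\pm iy'))$ over $\{a<|x'|<a+\Lambda\}$ and $\{|x'|>a+\Lambda\}$, the latter taken as in \eqref{eq:BS}. Put
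\[
F^{near}=\pm\frac i{2\pi}I^{near},\qquad F^{reg}=\pm\frac i{2\pi}(I+I^{far}).
\]
The two equations $u\mp iv=F^{near}+F^{reg}$ define functions $u(x,b)$ and $v(x,b)$. For real $x$ they are the velocity of $\tilde\om$ at $(x,Y(x,b))$. Finally, put
\[
\Theta(t,x)=\int_{a<|x'|<a+\Lambda}\frac{|\om(t,x',y')|}{|\re x-x'|}\,dx'dy'.
\]

\begin{lemma}\label{lem:vel}
For admissible $Y$, the functions $F^{near}$ and $F^{reg}$ are holomorphic in $x\in D_t$, and
\begin{gather}
|F^{near}|\le C\min(\sqrt\Lambda,\Theta),\qquad |\nabla_{x,b}F^{near}|\le C\min\Big(\frac\Theta d,\ \log\Big(1+\frac\Lambda{d^2}\Big)\Big),\label{eq:near}\\
|F^{reg}|+|\nabla_{x,b}F^{reg}|\le C\log T.\label{eq:crude}
\end{gather}
There is $d_0=d_0(B)$ such that, where $d\ge d_0$,
\begin{equation}\label{eq:fine}
|F^{reg}-\bar u(b)|+d\,|\pa_xF^{reg}|\le CM\log\frac{4\ell}d+C\log\Big(1+\frac\Lambda d\Big).
\end{equation}
\end{lemma}

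\begin{proof}
\emph{The exterior integrals.} Since $|\im Y|\le\delta_0|\im x|$, for real $|x'|\ge a$ we have
\[
|\re\zeta-x'|\ge\tfrac12|\re x-x'|\ge\tfrac12d.
\]
This gives the bounds by $\Theta$ in \eqref{eq:near}. By \eqref{eq:mass}, the vorticity in $I^{near}$ has mass at most $C\Lambda$. Its density is bounded, and it lies at distance at least $d/2$ from $\zeta$. Rearranging it into an annulus around $\zeta$ gives the other two bounds.

In $I^{far}$, replace $x'\pm iy'$ by $x'$, write $\int\om\,dy'=2+\pa_x\xi$, and integrate the last term by parts. By \eqref{eq:mass},
\begin{equation}\label{eq:Ifar}
I^{far}=-2\log(a+\Lambda+\zeta)+2\log(a+\Lambda-\zeta)+O\Big(\frac\Lambda{\Lambda+d}\Big).
\end{equation}
Also $|\pa_\zeta I^{far}|\le C/\Lambda$. So $I^{far}$ satisfies \eqref{eq:crude}.

\emph{The rough bound on $I$.} The two segments of $\mathcal C_x$ have slope at most $1/4$ in absolute value. For $x'\in\mathcal C_x$,
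\begin{equation}\label{eq:geom}
\zeta-Z(x',b')=(x-x')(1+O(\delta_0))\pm i(b-b')(1+O(\delta_0)).
\end{equation}
The modulus of this number is at least $\frac12(|x-x'|+|b-b'|)$, so $|I|\le C\log T$. Integration by parts in $b'$ gives
\[
I=\mp i\int\bo'(b')\int_{\mathcal C_x}\log\big(\iota\,(\zeta-Z(x',b'))\big)\,dx'db'.
\]
Here $\iota=1$ on the left segment and $\iota=-1$ on the right one, and \eqref{eq:geom} allows the principal logarithm. Parametrize the segments by $x'=x+\theta(e-x)$, with $0\le\theta\le1$ and $e\in\{-a,a\}$. This shows that $I$ is holomorphic. Differentiating under the integral sign,
\[
|\nabla_{x,b}I|\le C\int|\bo'(b')|\big(\log T+\big|\log|b-b'|\big|\big)db'\le C\log T.
\]

\emph{The refined bound.} Let $d\ge d_0/2$ with $d_0$ large, and let $b'\ne b$. By the contraction principle there is $x^*$ with $|x^*-x|\le4B$ and $Z(x^*,b')=\zeta$. The function $G=(Y_b/Z_x)(\cdot,b')$ is holomorphic and $|G-1|\le CM$. Cauchy's estimate gives
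\[
\frac{|G(x')-G(x^*)|}{|\zeta-Z(x',b')|}\le\frac{CM}{d+|x'-x^*|}.
\]
Following the argument of \eqref{eq:geom} along $\mathcal C_x$, we find
\[
\int_{\mathcal C_x}\frac{Z_x(x',b')\,dx'}{\zeta-Z(x',b')}=\log\big(\zeta-Z(-a,b')\big)-\log\big(Z(a,b')-\zeta\big)\mp i\pi\sgn(b-b').
\]
This is $O(\log(4\ell/d))$. The inner integral in the definition of $I$ has the extra factor $G(x')$, so it differs from this expression by $O(M\log(4\ell/d))$.

The sign term contributes exactly $\bar u(b)$ to $F^{reg}$. The number $\zeta-Z(-a,b')$ has positive real part and modulus at least $d/2$. It lies within $2\Lambda$ of $a+\Lambda+\zeta$, whose real part is at least $\Lambda$. Their logarithms therefore differ by $O(\log(1+\Lambda/d))$, and the same holds at the other endpoint. Since $\int\bo=2$, adding \eqref{eq:Ifar} proves the bound on $F^{reg}-\bar u(b)$. Cauchy's estimate on the disc of radius $d/10$ completes the proof of \eqref{eq:fine}.
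\end{proof}

The next lemma uses that the exterior vorticity is carried by slow particles. A bound at each fixed time would lose a factor $\log T$.

\begin{lemma}\label{lem:path}
Let $\gamma:[t_0,t]\to\mathbb C$ satisfy $\gamma(t)\in D_t$ and $|\dot\gamma|\le V/20$. Then
\begin{equation}\label{eq:path}
d(s,\gamma(s))\ge\frac V2(t-s),\qquad \int_{t_0}^t\Theta(s,\gamma(s))\,ds=o(T),
\end{equation}
uniformly over such paths.
\end{lemma}

\begin{proof}
The first bound follows from the definition of $d$. Consider a particle carrying vorticity, with abscissa $X(s)$. For $T$ large, $|\dot X|\le V/20$. Put $r=|\re\gamma(t)-X(t)|$ and $r(s)=|\re\gamma(s)-X(s)|$, so that $|r(s)-r|\le V(t-s)/10$.

When the particle contributes to $\Theta$, it is outside the window and $r(s)\ge V(t-s)/2$. At such times
\[
r(s)\ge r/2,\qquad V(t-s)\le3r,\qquad r\le6\ell.
\]
Moreover $|X(s)|-a(s)$ increases at rate at least $V/2$, so these times have measure at most $2\Lambda/V$. The integral of $1/r(s)$ over them is thus at most $CV^{-1}\min(1,\Lambda/r)$. The flow preserves area and $\om$. Summing over particles and using \eqref{eq:mass},
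\[
\int_{t_0}^t\Theta\,ds\le\frac{C\Lambda}V\log\frac{6\ell}\Lambda=o(T),
\]
because $\Lambda/\ell\to0$ and $\ell=VT$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:far}}
At $t=0$, the function $Y=b$ represents $\om$ in the window in the sense of \eqref{eq:graph}. We propagate such a representation by solving
\begin{equation}\label{eq:Y}
Y_t+(Y+u)Y_x=v\qquad\text{on }D_t\times[-B,B].
\end{equation}

\emph{Step 1: extension for a short time.} Suppose that $Y(t_0)$ represents $\om(t_0)$ and is admissible with $\delta_0/2$ in place of $\delta_0$. Consider the functions $\tilde Y$ on $[t_0,t_0+\tau]$ which equal $Y(t_0)$ at time $t_0$, are admissible at every time, and satisfy $|\tilde Y_t|\le V$. They form a convex set, compact for uniform convergence.

Let $\tilde u,\tilde v$ be the velocities associated with $\tilde Y$. By Lemma \ref{lem:vel} they are $o(T)$, so $|\tilde Y+\tilde u|\le V/20$. By \eqref{eq:path}, the backward complex characteristics of the linear equation
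\[
Y_t+(\tilde Y+\tilde u)Y_x=\tilde v
\]
remain in $D_s$. This equation therefore has a solution which is holomorphic in $x$.

Along the characteristics, the derivatives of $\tilde Y+\tilde u$ and $\tilde v$ in $x$ and $b$ are bounded by
\[
C\log T+C\log\Big(1+\frac{4\Lambda}{V^2(t-s)^2}\Big).
\]
The integral of this bound over $[t_0,t]$ tends to zero with $\tau$. So for $\tau$ small, depending on $T$ but not on $t_0$, the solution belongs to the same convex set. The map $\tilde Y\mapsto Y$ is continuous, by the logarithmic formula for $I$ and dominated convergence. Schauder's theorem gives an admissible solution of \eqref{eq:Y}.

\emph{Step 2: identification with the true solution.} Let $\tilde\om$ be the vorticity associated with this solution, and let $\tilde{\mathbf U}$ and $\mathbf U$ be the total velocities of $\tilde\om$ and $\om$. The difference $\tilde\om-\om$ is supported in the window and in $|y|\le\delta_0V$. In the window,
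\[
(\pa_t+\tilde{\mathbf U}\cdot\nabla)(\tilde\om-\om)=-(\tilde{\mathbf U}-\mathbf U)\cdot\nabla\om.
\]
For $|y|\le\delta_0V$, the horizontal speed is less than $V$, so no trajectory enters through the ends of the window. Since $\om$ is smooth and $\|\tilde{\mathbf U}-\mathbf U\|_{L^\infty}\le C_T\|\tilde\om-\om\|_{L^\infty}$, Gronwall's inequality gives $\tilde\om=\om$.

\emph{Step 3: a priori bounds.} Suppose that $Y$ has been constructed on an interval starting at $0$. Its real graphs are material curves of the smooth flow. Conservation of the area between them gives
\[
\pa_tY_b+\pa_x\big((Y+u)Y_b\big)=0.
\]
Integrated in time, this identity extends to complex $x$ by Vitali's theorem and analytic continuation. Put $J=1/Y_b$ and $L=Y_x/Y_b$. Along a characteristic $\dot\gamma=Y+u$,
\begin{equation}\label{eq:char}
\dot Y=v,\qquad \dot J=L+u_xJ,\qquad \dot L=v_xJ,\qquad (Y,J,L)|_{t=0}=(b,1,0).
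\end{equation}

We integrate the bounds of Lemma \ref{lem:vel} along $\gamma$, using Lemma \ref{lem:path}. The path spends a time at most $2d_0/V$ in $\{d<d_0\}$, and there we use \eqref{eq:crude}. Elsewhere we use \eqref{eq:fine}, noting that $\bar u(b)$ cancels in $v$. Since $\int_0^T\log(1+2\Lambda/(Vs))\,ds=o(T)$, we obtain
\begin{gather*}
\int_0^t\big(|u_x|+|v_x|\big)ds\le C\,\frac{\log^2T+\sqrt\Lambda}V=o(1),\\
\int_0^t\big(|v|+V(t-s)|v_x|\big)ds\le o(T)+C\int_0^tM(s)\log\frac{8T}{t-s}\,ds.
\end{gather*}
As $|J|\le2$, the system \eqref{eq:char} yields
\[
M(t)\le o(1)+\frac C{\kappa T}\int_0^tM(s)\log\frac{8T}{t-s}\,ds.
\]
In the variable $t/T$, the kernel is integrable and independent of $T$. Multiplying by $e^{-Kt/T}$, with $K$ large and fixed, and taking suprema gives $M=o(1)$. The equation $\dot Y=v$ then gives $|Y|=o(T)$.

For $T$ large, these bounds restore admissibility with $\delta_0/2$. Steps 1 and 2 can thus be repeated until $t=T$. This proves \eqref{eq:graph} and \eqref{eq:flat}. \qed

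\section{Ballistic spreading of the inviscid flow}\label{sec:limit}

\subsection{Moment identities}
We return to the original horizontal coordinate. For two points $(x,y)$ and $(x',y')$, write $r=x-x'$ and $\eta=y-y'$, and let $\om'$ denote the vorticity at the second point. Define
\[
j=\int y\,\om\,dy,\qquad P=\int(1+y^2)|\om|\,dy,
\]
\[
q=\int\om\Big(y^2+\frac1\pi\int_{|y'|<|y|}\frac{\eta^2}{r^2+\eta^2}\,\om'\,dx'dy'\Big)dy.
\]
The bracket is at most $Cy^2$ in absolute value. It is also at least $y^2-C$, because the negative part $\om_-$ has mass at most $\|f\|_{L^1}$. Hence
\begin{equation}\label{eq:sign}
|q|\le CP,\qquad q\ge P-C\int|\om|\,dy-Ch^2\int\om_-\,dy.
\end{equation}

For a center $X_0\in\R$, put $\varpi(X)=\langle X-X_0\rangle^{-2}$ and
\[
\|\phi\|_k=\max_{l\le k}\ \sup_X\ \varpi(X)^{-1}|\phi^{(l)}(X)|,\qquad
K_\phi(X,X')=\pa_X\pa_{X'}\frac{\phi(X)-\phi(X')}{X-X'}.
\]
All estimates below are uniform in $X_0$. Taylor's formula for $|X-X'|\le1$, and direct differentiation otherwise, give
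\begin{equation}\label{eq:K}
|K_\phi(X,X')|\le C\|\phi\|_3\big(\varpi(X)+\varpi(X')\big)\langle X-X'\rangle^{-2}.
\end{equation}

\begin{lemma}\label{lem:id}
Let $\lambda\ge1$, $\|\phi\|_3\le1$ and $\Phi(x)=\phi(x/\lambda)$. Then
\begin{align*}
\frac d{dt}\int\Phi\,\xi\,dx&=-\int\Phi\,j\,dx-R_1,\\
\frac d{dt}\int\Phi\,j\,dx&=-\int\xi\,|D|\Phi\,dx+\int\Phi'q\,dx-\frac1{4\pi}\iint K_\Phi\,\xi(x)\xi(x')\,dxdx'+R_2,
\end{align*}
where
\[
|R_1|+\frac\lambda h|R_2|\le C\lambda^{-3/4}\int\varpi(x/\lambda)P\,dx.
\]
\end{lemma}

\begin{proof}
We symmetrize each double integral over pairs of points, and then restrict it to $\mathcal D=\{|y'|<|y|\}$ at the cost of a factor $2$. The first identity holds with
\[
R_1=\int\Phi u\om=\frac1{2\pi}\iint_{\mathcal D}\frac{(\Phi(x)-\Phi(x'))\,\eta}{r^2+\eta^2}\,\om\om'.
\]

Next, $\frac d{dt}\int\Phi j=\int\Phi'y(y+u)\om+\int\Phi v\om$. Split the kernel of $v$ as
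\[
-\frac1{2\pi}\frac r{r^2+\eta^2}=-\frac1{2\pi r}+\frac1{2\pi}\frac{\eta^2}{r(r^2+\eta^2)}.
\]
The first piece produces the velocity $-\frac12|D|\xi$. Its contribution is
\[
-\frac12\int\Phi\,(2+\pa_x\xi)|D|\xi\,dx=-\int\xi|D|\Phi\,dx-\frac1{4\pi}\iint\frac{\Phi(x)-\Phi(x')}r\,\pa_x\xi(x)\,\pa_x\xi(x').
\]
Two integrations by parts turn the last integral into the one with $K_\Phi$. These steps are justified by $\xi\in L^\infty$ and $\pa_x\xi\in L^2$.

The second piece and the term $\int\Phi'yu\om$ add up to
\[
\frac1{2\pi}\iint_{\mathcal D}\Big(y\Phi'(x)-y'\Phi'(x')+\eta\,\frac{\Phi(x)-\Phi(x')}r\Big)\frac\eta{r^2+\eta^2}\,\om\om'.
\]
The bracket equals $2\eta\Phi'(x)$, which gives the second term of $q$, plus
\[
y'\big(\Phi'(x)-\Phi'(x')\big)+\eta\Big(\frac{\Phi(x)-\Phi(x')}r-\Phi'(x)\Big),
\]
which defines $R_2$.

This last expression times $\lambda/h$, and also $\Phi(x)-\Phi(x')$, are bounded by
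\[
C\min(1,|r|/\lambda)\big(\varpi(x/\lambda)+\varpi(x'/\lambda)\big).
\]
Integrate this bound in $x'$ against $|\eta|/(r^2+\eta^2)$. The region $|r|\le\lambda$ contributes at most $C\varpi(x/\lambda)(|\eta|/\lambda)^{3/4}$, and the region $|r|>\lambda$ at most $C\varpi(x/\lambda)|\eta|/\lambda$. Bounding $\om'$ in $L^\infty$ and integrating over $|y'|<|y|$ completes the proof.
\end{proof}

\subsection{Choice of scales}
Define the continuous function
\[
N(t)=1+\sup_{x_0\in\R}\ \frac1{t^3}\int_0^t\!\!\int_{|x-x_0|<t^2}P\,dxds.
\]
By \eqref{eq:H} and \eqref{eq:mass}, $N(t)=o(t^2)$. Let $t_n$ maximize $N(t)/t^3$ on $[n,\infty)$. Then $N(st_n)\le s^3N(t_n)$ for $s\ge1$. Set
\[
\lambda=t_n^2,\qquad A=N(t_n),\qquad \varepsilon=\sqrt A/t_n\to0.
\]
Passing to a subsequence, we may assume $A\to A_\infty\in[1,\infty]$. In the variables $t=t_ns$ and $x=\lambda X$, put
\[
\Xi=\frac\xi{t_n\sqrt A},\qquad \mathcal J=\frac j{\sqrt A},\qquad \mathcal P=\frac PA,\qquad \mathcal Q=\frac qA.
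\]
We claim that, uniformly in $n$,
\begin{equation}\label{eq:poly}
\int_0^s\!\!\int\varpi\,\mathcal P\,dXds'+\int\varpi\,|\Xi(s)|\,dX\le C\langle s\rangle^6.
\end{equation}
The bound on $\mathcal P$ follows from the choice of $t_n$. Ordering pairs of points by $|y|$ as above, we have
\[
\iint\varpi\,|u||\om|\,dXdy\le C(1+h/\lambda)\iint\varpi\,|y||\om|\,dXdy.
\]
Also $\iint\varpi|\om|\,dXdy\le C\langle s\rangle^2$ by \eqref{eq:mass}. The Cauchy--Schwarz inequality now gives
\[
\int\varpi\,|\pa_s\Xi|\,dX\le C\langle s\rangle^2\Big(\int\varpi\,\mathcal P\,dX\Big)^{1/2},
\]
and \eqref{eq:poly} follows by integration in $s$.

Lemma \ref{lem:id} becomes
\begin{equation}\label{eq:sys}
\pa_s\Xi=-\mathcal J+\varepsilon\mathcal S_1,\qquad \pa_s\mathcal J=-|D|\Xi+\varepsilon\mathcal S_2,
\end{equation}
where
\begin{equation}\label{eq:S}
\begin{aligned}
&|\langle\mathcal S_1,\phi\rangle|+\Big|\langle\mathcal S_2,\phi\rangle-\langle\mathcal Q,\phi'\rangle+\frac1{4\pi}\iint K_\phi\,\Xi(X)\Xi(X')\Big|\\
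&\hspace{4cm}\le C\lambda^{-1/4}\langle s\rangle\|\phi\|_3\int\varpi\,\mathcal P\,dX.
\end{aligned}
\end{equation}
By \eqref{eq:K} and \eqref{eq:poly}, there is a function $g$, depending on $n$ and $X_0$, with
\begin{equation}\label{eq:Sb}
|\langle\mathcal S_i(s),\phi\rangle|\le g(s)\|\phi\|_3,\qquad \int_0^sg\,ds'\le C\langle s\rangle^{13}.
\end{equation}
By \eqref{eq:norm}, the initial data satisfy
\begin{equation}\label{eq:init}
\frac{\Xi(0)}\varepsilon\to\frac\Gamma{2A_\infty}\sgn X\ \text{ boundedly a.e.},\qquad \frac{\mathcal J(0)}\varepsilon\to0\ \text{ in }L^1.
\end{equation}

\subsection{Upper bound for the long waves}
Write $\sigma=|D|^{1/2}$.

\begin{lemma}\label{lem:long}
For every $S>0$, every $s\le S$ and every Schwartz function $\phi$,
\begin{equation}\label{eq:small}
|\langle\Xi(s),\phi\rangle|+|\langle\mathcal J(s),\phi\rangle|\le C_S\,\varepsilon\|\phi\|_5.
\end{equation}
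If $\hat\phi$ is supported in $|k|\ge1$, then
\begin{equation}\label{eq:back}
\langle\sigma\Xi(s)-\mathcal J(s),\phi\rangle=\varepsilon\int_s^\infty\big\langle\mathcal S_2-\sigma\mathcal S_1,\ e^{-(s'-s)\sigma}\phi\big\rangle\,ds'.
\end{equation}
\end{lemma}

\begin{proof}
The functions $W_\pm=\sigma\Xi\mp\mathcal J$ solve
\[
\pa_sW_\pm=\pm\sigma W_\pm+\varepsilon(\sigma\mathcal S_1\mp\mathcal S_2).
\]
For fixed $n$, the sup norms of $\Xi$ and $\mathcal J$ grow at most polynomially. Testing the equation for $W_+$ at time $s'$ against $e^{-(s'-s)\sigma}\phi$, and integrating to infinity, gives \eqref{eq:back}.

To prove \eqref{eq:small}, we use the following fact. If $\langle k\rangle^{-2}p(k)$ and its second derivative are finite measures, then the kernel of $\langle D\rangle^{-2}p(D)$ is $O(\langle X\rangle^{-2})$. Consequently $\|p(D)\phi\|_3\le C\|\phi\|_5$.

Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. For the low frequencies, solve \eqref{eq:sys} forward from $s=0$. The multipliers in Duhamel's formula are
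\[
\chi\cosh(\tau\sigma),\qquad \chi\,\sigma^{\pm1}\sinh(\tau\sigma),\qquad 0\le\tau\le S.
\]
Their symbols are smooth functions of $|k|$, so the fact applies.

For the high frequencies, integrate $W_-$ forward and use \eqref{eq:back} for $W_+$. The multipliers are now $(1-\chi)\sigma^le^{-\tau\sigma}$, with $l\in\{-1,0,1\}$ and $\tau\ge0$. The fact applies to them with constant $Ce^{-\tau/2}$. In both cases, \eqref{eq:Sb} and \eqref{eq:init} give \eqref{eq:small}.
\end{proof}

\subsection{The limit of the pressure}
Let $\bar q$ and $\bar P$ be the constant values of $q$ and $P$ for the unperturbed layer.

\begin{lemma}\label{lem:loc}
For all $S,\rho>0$,
\[
\sup_{s\le S}\ \sup_{|X_0|\ge\rho}\ \int_{|X-X_0|<\rho/60}\frac{|q-\bar q|+|P-\bar P|}A\,dX\longrightarrow0\qquad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:far} with $T=St_n$, $\ell=\rho\lambda/3$ and $x_0=\lambda X_0$. The function $j=\int YY_b\,\bo\,db$ is holomorphic and $o(t_n)$ on the disc $|X-X_0|<\rho/15$. Let $\chi_1\ge0$ be a cutoff supported in $|X-X_0|<\rho/30$ and equal to $1$ for $|X-X_0|\le\rho/60$. By Cauchy's estimates, $\|\chi_1j\|_5=o(t_n)$. Taking $\chi_1j$ as the test function in \eqref{eq:small}, we get
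\begin{equation}\label{eq:j2}
\int\chi_1j^2\,dX=\sqrt A\,\langle\mathcal J,\chi_1j\rangle\le\sqrt A\,\varepsilon\,o(t_n)=o(A).
\end{equation}

By \eqref{eq:flat} and \eqref{eq:norm}, at real points
\[
Y(t,x,b)=b+\tfrac12j(t,x)+o(1)\big(1+|j(t,x)|\big).
\]
Hence $|q|+P\le C(1+j^2)$. Suppose that $j\to0$ along a sequence of points of $\supp\chi_1$, with $n\to\infty$. Since $Y_x=o(1)$, the translates of $\om$ to these points converge to $\bo$ locally uniformly. Dominated convergence then gives $q\to\bar q$ and $P\to\bar P$. Thus for every $\delta>0$ there is $C_\delta$ such that, for $n$ large,
\[
|q-\bar q|+|P-\bar P|\le\delta+C_\delta\,j^2\qquad\text{on }\supp\chi_1.
\]
The lemma follows from \eqref{eq:j2} and $A\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By \eqref{eq:sign} and \eqref{eq:poly}, after extraction $\mathcal P$ and $\mathcal Q$ converge weakly to Radon measures on $[0,\infty)\times\R$. By Lemma \ref{lem:loc}, the limits have the form
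\[
\mathcal P\rightharpoonup\frac{\bar P}{A_\infty}\,dsdX+\mu_P(ds)\,\delta_0(dX),\qquad
\mathcal Q\rightharpoonup\frac{\bar q}{A_\infty}\,dsdX+\mu(ds)\,\delta_0(dX).
\]

Consider the last two terms in \eqref{eq:sign}. By \eqref{eq:H} and \eqref{eq:mass}, every weak limit of $\int|\om|\,dy$ has bounded density. The integral in $X$ of $h^2\int\om_-\,dy$ is at most $h^2\|f\|_{L^1}/\lambda$, which tends to zero for bounded $s$. Comparing the parts carried by $\{X=0\}$, we obtain
\begin{equation}\label{eq:mu}
\mu\ge\mu_P\ge0.
\end{equation}

Choose $\psi\in C_c^\infty(1,2)$, nonnegative and not identically zero, and put
\[
\phi(X)=\int_1^2\frac{\sin kX}k\,\psi(k)\,dk.
\]
We divide \eqref{eq:back} at $s=0$ by $\varepsilon$ and let $n\to\infty$. By \eqref{eq:init}, the left side tends to $(\Gamma/A_\infty)\int k^{-3/2}\psi\,dk$.

On the right side, the test function $e^{-s\sigma}\phi$ is Schwartz in $X$ and decays exponentially in $s$. By \eqref{eq:poly}, all tails are uniformly small and the errors in \eqref{eq:S} tend to zero. By \eqref{eq:poly} and \eqref{eq:small}, $\Xi(s)$ tends to zero weakly as a measure for each $s$, and so does $\Xi(s)\otimes\Xi(s)$. Hence the quadratic term in \eqref{eq:S} disappears, by \eqref{eq:K} and dominated convergence. The constant part of the limit of $\mathcal Q$ is tested against a derivative and gives zero. We are left with
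\[
\frac\Gamma{A_\infty}\int_1^2k^{-3/2}\psi(k)\,dk=\int_{[0,\infty)}\int_1^2e^{-s\sqrt k}\psi(k)\,dk\,\mu(ds).
\]

Since $\Gamma<0$ and $\mu\ge0$, both sides vanish. Therefore $A_\infty=\infty$ and $\mu=0$, and \eqref{eq:mu} shows that $\mathcal P\rightharpoonup0$. We use this for $|X_0|\le2$, and Lemma \ref{lem:loc} for $|X_0|\ge2$, to get
\[
\sup_{X_0}\int_0^1\!\!\int_{|X-X_0|<1}\mathcal P\,dXds\longrightarrow0.
\]
By the definition of $A$, this supremum equals $1-1/A$, which tends to $1$. So \eqref{eq:H} is false, and \eqref{eq:main} holds. The statement on $v$ follows from $h(t)\le h(0)+\int_0^t\|v\|_{L^\infty}ds$.
\end{proof}

\section{Permanent instability of the viscous flow}\label{sec:visc}

We now prove Theorem \ref{thm:NS}. In this section constants depend only on $\nu$ and $\bo_{in}$. The perturbation $\theta=\om-\bo$ solves
\begin{equation}\label{eq:theta}
\pa_t\theta+(y+\bar u)\pa_x\theta-\bo_y\,\pa_x\Delta^{-1}\theta+\w\cdot\nabla\theta=\nu\Delta\theta.
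\end{equation}
With $\tau=1+t$, the heat equation gives
\[
\|\bo\|_{L^1\cap L^\infty}+\|\bar u\|_{L^\infty}\le C,\qquad \|y\bo\|_{L^1}\le C\tau^{1/2},\qquad \|\bo_y\|_{L^2}\le C\tau^{-3/4}.
\]

\subsection{An approximate adjoint solution}
For $0<k\le1$, put $\sigma=\sqrt k$, $e_k(y)=e^{-k|y|}$ and
\[
\Psi=\tfrac12e_k*\bo,\qquad \beta=\frac1{1-i\sigma y},\qquad H=\beta\Psi,\qquad G_k=e^{-\sigma t}H.
\]
The adjoint of the linear part of \eqref{eq:theta} sends $e^{ikx}G_k$ to $-e^{ikx}\mathcal R_k$, where
\[
\mathcal R_k=\big(\pa_t+ik(y+\bar u)+\nu(\pa_y^2-k^2)\big)G_k+\tfrac i2e_k*(\bo_yG_k).
\]

\begin{lemma}\label{lem:adj}
We have $\|\mathcal R_k\|_{L^\infty}\le Ck\tau^{1/2}e^{-\sigma t}$ and
\[
\|\pa_y\mathcal R_k\|_{L^2}+k\|\mathcal R_k\|_{L^2}\le C\big(k^{3/2}\tau^{1/2}+k^{5/4}+k\tau^{-3/4}\big)e^{-\sigma t}.
\]
Moreover, $|H_{yy}|+k|H_y|+k^2|H|$ is at most $Ck$ in $L^\infty$ and at most $Ck^{3/4}$ in $L^2$.
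\end{lemma}

\begin{proof}
For $p\in\{2,\infty\}$ we have
\[
\|\Psi\|_{L^p}\le Ck^{-1/p},\qquad \|\Psi_y\|_{L^p}\le Ck^{1-1/p},\qquad \|\pa_y^l\beta\|_{L^p}\le C\sigma^{l-1/p}.
\]
Also $\Psi_{yy}=k^2\Psi-k\bo$ and $\Psi_t=\nu\Psi_{yy}$. These give the last assertion, and $\|H_y\|_{L^2}\le Ck^{1/4}$.

Use $(-\sigma+iky)\beta=-\sigma$ and integrate by parts in the convolution. Then $e^{\sigma t}\mathcal R_k=r_1+r_2+r_3$, where
\begin{gather*}
r_1=-\tfrac i2e_k*\big(\bo(H_y-i\sigma)\big),\qquad r_2=ik\bar uH+\tfrac i2e_k'*(\bo H),\\
r_3=\nu\big(\beta\Psi_{yy}+H_{yy}-k^2H\big).
\end{gather*}

Since $H_y=i\sigma\beta^2\Psi+\beta\Psi_y$ and $|\Psi-1|\le Ck(|y|+\tau^{1/2})$, we have
\[
\|\bo(H_y-i\sigma)\|_{L^1}\le Ck\tau^{1/2}.
\]
Young's inequality gives the required bounds on $r_1$.

Next, $\|r_2\|_{L^p}\le Ck^{1-1/p}$. In $\pa_yr_2$ the two multiples of $\bo H$ cancel, because $e_k''=k^2e_k-2k\delta_0$. This leaves
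\[
\pa_yr_2=ik\bar uH_y+\tfrac i2k^2e_k*(\bo H),
\]
whose $L^2$ norm is at most $Ck^{5/4}$.

Finally, the product rule gives $\|r_3\|_{L^\infty}\le Ck$, $\|r_3\|_{L^2}\le Ck^{3/4}$ and $\|\pa_yr_3\|_{L^2}\le C(k^{5/4}+k\tau^{-3/4})$.
\end{proof}

\subsection{Lower bound for the energy}
\begin{proof}[Proof of Theorem \ref{thm:NS}]
Let $T$ be large and put $\mathcal E=T^{-2}\int_0^\infty e^{-t/T}E\,dt$. We may assume that $\mathcal E<\infty$. Define
\[
\phi=T^2\int_{T^{-2}}^{2T^{-2}}e^{ikx}G_k\,dk,\qquad \mathcal R=T^2\int_{T^{-2}}^{2T^{-2}}e^{ikx}\mathcal R_k\,dk.
\]
By \eqref{eq:theta},
\begin{equation}\label{eq:test}
\frac d{dt}\int\phi\,\theta=\int\mathcal R\,\theta+\int\theta\,\w\cdot\nabla\phi.
\end{equation}
Lemma \ref{lem:adj}, Plancherel's theorem and interpolation give
\begin{gather*}
\|\mathcal R\|_{L^\infty}\le CT^{-2}\tau^{1/2}e^{-t/T},\\
\|\nabla\mathcal R\|_{L^2}\le C\big(T^{-2}\tau^{1/2}+T^{-3/2}+T^{-1}\tau^{-3/4}\big)e^{-t/T},\\
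\|\nabla^2\phi\|_{L^\infty}\le CT^{-2}e^{-t/T},\qquad \|\nabla^2\phi\|_{L^6}\le CT^{-3/2}e^{-t/T}.
\end{gather*}

The function $\theta-f$ is the vorticity of $\w-\w(0)$. Integration by parts and the Cauchy--Schwarz inequality therefore yield
\[
\int_0^\infty\Big|\int\mathcal R\,\theta\Big|\,dt\le CT^{-1/2}\|f\|_{L^1}+C\mathcal E^{1/2}.
\]
Another integration by parts bounds the last term of \eqref{eq:test} by $C\int|\w|^2|\nabla^2\phi|$. Since $\w(0)\in L^{12/5}$, its integral in time is at most
\[
CT^{-1/2}\|\w(0)\|_{L^{12/5}}^2+C\mathcal E.
\]

We have $|\int\phi\,\theta|\le C_Te^{-t/T}(\|f\|_{L^1}+E^{1/2})$, which tends to zero along a sequence of times because $\mathcal E<\infty$. At $t=0$, the function $\phi$ tends to $1$ uniformly on $\supp f$ as $T\to\infty$. Integrating \eqref{eq:test}, we obtain
\[
|\Gamma|\le o(1)+C\big(\mathcal E^{1/2}+\mathcal E\big)\qquad\text{as }T\to\infty,
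\]
which proves the theorem.
\end{proof}

\appendix
\section{Global solutions}\label{app}

The field $\w_0=\w(0)$ is smooth, and it is $O(\langle(x,y)\rangle^{-1})$ together with all its derivatives. Put $\mathbf B=(y+\bar u,0)+\w_0$ and $\mathbf z=\w-\w_0$. Then \eqref{eq:NS}--\eqref{eq:data} becomes
\[
\pa_t\mathbf z+(\mathbf B+\mathbf z)\cdot\nabla\mathbf z+\mathbf z\cdot\nabla\mathbf B+\nabla p=\nu\Delta\mathbf z+\mathbf F,\qquad \nabla\cdot\mathbf z=0,\qquad \mathbf z(0)=0.
\]
Here $\mathbf F$ is the field $\nu\nabla f-f\mathbf B-\bo\,\w_0$ rotated by a right angle. It belongs to every $H^k$. The field $\mathbf B$ is divergence free, and all its derivatives of positive order are bounded.

The usual energy method \cite[Chapter 3]{MB} therefore gives a unique local solution with $\mathbf z\in H^k$ for all $k$. The maximum principle bounds $\om$, and hence the curl of $\mathbf z$. By the Beale--Kato--Majda argument, the solution is global.

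In particular, $E(t)$ is finite and $\w$ is bounded on bounded time intervals. If $\nu=0$ and $\bo_{in}$ has compact support, then $\om-\bo$ belongs to $L^2$ and is supported in a horizontal strip. Its Biot--Savart integral converges absolutely, which gives \eqref{eq:BS}, and $\pa_x\xi\in L^2$.

\end{document}
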